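\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat W}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\cg}{\check\gamma}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[The exact sequence without transversality assumptions]
{The Bourgeois--Oancea exact sequence without transversality assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

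\begin{abstract}
Let $W$ be a semi-positive symplectic filling of a contact manifold of
any dimension $\ge3$. We show that, below any given action, a
$C^0$-small change of the contact form makes linearized contact
homology well defined by counts of somewhere injective curves, for a
generic almost complex structure. We prove that this homology and the
positive symplectic homology of $W$ fit into the exact sequence of
Bourgeois and Oancea. No abstract perturbation is used, the filling may
contain holomorphic spheres, and only the multiplicities of the Reeb
orbits need to be inverted in the coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact symplectic manifold $(W,\om)$ of dimension $2n\ge4$
whose boundary $M$ is of contact type. Write $\xi$ for the contact
structure on $M$ and $\hW$ for the completion of $W$. Our only standing
assumption is that $W$ is {\bf semi-positive}:
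\begin{equation}\label{eq:sp}
A\in\pi_2(W),\quad \om(A)>0,\quad c_1(A)\ge3-n
\quad\Longrightarrow\quad c_1(A)\ge0 .
\end{equation}
This holds for Liouville domains, more generally whenever $\om$ vanishes
on tori, and for every filling of dimension $4$ or $6$.

Bourgeois and Oancea \cite[Theorem~1]{BO1} connect the positive
symplectic homology of $W$ and the linearized contact homology of $M$ by
a long exact sequence. They assume that $\om$ vanishes on tori. More
seriously, they assume that some almost complex structure is regular for
the planes in $\hW$ and the punctured cylinders in $\R\times M$ of low
virtual dimension, multiply covered ones included; see \cite{BO2} for
the corrected form of this hypothesis. A generic almost complex
structure need not satisfy it. We remove the hypothesis by using the
freedom to choose the contact form.

We fix some notation. The multiplicity of a closed Reeb orbit $\gamma$
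is $\kappa_\gamma$ and its period is $T_\gamma$. For a commutative ring
$R$, the {\bf Novikov ring} $\Lambda$ is spanned by the homogeneous
series $\sum_{A\in H_2(W;\Z)}r_Ae^A$, with $r_A\in R$ and
$|e^A|=-2c_1(A)$, that have finitely many terms below each value of
$\om(A)$. All homology groups are $\Lambda$-modules. We write
$HC^{\le\ell}_*$, $SH^{+,\le\ell}_*$ and $SH^{+,S^1,\le\ell}_*$ for the
linearized contact homology, the positive symplectic homology and its
$S^1$-equivariant version, built on the orbits of period at most $\ell$.
They are defined in Sections~\ref{sec:contact} and~\ref{sec:symp}. All
our maps preserve free homotopy classes of loops in $W$, which we omit
from the notation. The class of \emph{$L$-adapted} contact forms is
introduced in Definition~\ref{def:adapted}.

\begin{theorem}\label{thm:main}
Let $(W,\om)$ satisfy \eqref{eq:sp} and let $L>0$.
\begin{enumerate}
\item[(i)] Every contact form for $\xi$ is a $C^0$-limit of $L$-adapted
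contact forms for $\xi$.
\item[(ii)] Let $\lambda$ be $L$-adapted and let $J$ be a generic
admissible almost complex structure. Then all the curves counted by the
linearized contact differential $\p$ on orbits of period $\le L$ are
somewhere injective and regular. The map $\p$ is defined over $\Z$, and
$\p^2=0$.
\item[(iii)] Assume that $\kappa_\gamma$ is invertible in $R$ whenever
$T_\gamma\le L$. For $\ell\le L$ there is a long exact sequence, natural
in $\ell$,
\[
\cdots\to SH^{+,\le\ell}_{k-(n-3)}\to HC^{\le\ell}_k
\stackrel D\longrightarrow HC^{\le\ell}_{k-2}\to
SH^{+,\le\ell}_{k-1-(n-3)}\to\cdots
\]
There is an isomorphism $HC_k^{\le\ell}\simeq
SH^{+,S^1,\le\ell}_{k-(n-3)}$ which identifies it with the Gysin
sequence.
\item[(iv)] If $\om$ vanishes on tori, then $D$ is determined by counts
of rigid punctured Floer-type cylinders in $\R\times M$ and of rigid
holomorphic planes in $\hW$.
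\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:limit}
Let $R\supset\Q$. Let $L_{i+1}\ge2L_i$, let $\lambda_i$ be
$L_i$-adapted forms converging in $C^0$ to a contact form, and let $J_i$
be generic. Floer continuation makes the groups
$HC_*^{\le L_i}(\lambda_i,J_i)$ into a directed system. Its limit $HC_*$
is isomorphic to $SH^{+,S^1}_{*-(n-3)}(W)$, and there is an exact
sequence
\[
\cdots\to SH^+_{k-(n-3)}(W)\to HC_k\stackrel D\longrightarrow HC_{k-2}
\to SH^+_{k-1-(n-3)}(W)\to\cdots
\]
\end{corollary}

Let us place these statements among earlier results. The comparison with
$SH^{+,S^1}$ is made in \cite{BO4} under transversality hypotheses of the
same kind as in \cite{BO1}. Classical constructions of contact homology
are due to Hutchings--Nelson \cite{HN1} for dynamically convex forms in
dimension three, and to Bao--Honda \cite{BH1} for hypertight forms in
dimension three. A variant with domain-dependent almost complex
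structures is built in \cite{HN2} for hypertight forms in all dimensions.
None of these involves an augmentation by rigid planes.

The contact homology algebra has been constructed in general with
virtual counts by Pardon \cite{P} and Bao--Honda \cite{BH2}; see
\cite{Chai} for what this gives for linearizations. In Pardon's
framework, one version of \cite[\S4.3]{MZ} gives an isomorphism between
linearized contact homology and an equivariant symplectic cohomology
defined from an augmentation; see also \cite{ALZ}. That approach rests on
virtual counts over $\Q$. Theorem~\ref{thm:main} is independent of it. It
concerns actual counts of curves, it covers fillings with holomorphic
spheres, and it applies in characteristic $p$ once $p$ exceeds the
multiplicities. Our complex agrees with Pardon's for the same data
(Remark~\ref{rmk:Pardon}). Some restriction on $R$ is to be expected in
view of \cite{Chan}.

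We also say what is not proved. The contact form depends on $L$, as in
\cite{BH1}, and we make no claim about virtual counts for an arbitrary
form. The transition maps in Corollary~\ref{cor:limit} come from Floer
theory, and we do not identify them with counts of curves in cobordisms.
The cylinders in (iv) carry a Hamiltonian term. We do not extend the
formula for $D$ by asymptotic markers of \cite{BO1,BO2}, which involves
curves of index two.

\medskip

The proof has three steps. In Section~\ref{sec:adapted} we modify the
contact form until each simple orbit of period $\le L$ has one hyperbolic
direction and $n-2$ directions of slow negative rotation. The rotations
cancel the dependence of the index formula on $n$. A $k$-fold cover $u$
of a curve $v$, with $b$ branch points, then satisfies
\[
\ind u=k\ind v+b .
\]
For $n=2$ this is the elimination of elliptic orbits of
Colin--Ghiggini--Honda \cite{CGH}, and the formula is that of
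\cite{BH1}. The extension to all dimensions is the main new idea of this
paper. A finite-dimensional relative is the use of stable critical points
in equivariant Morse theory \cite{BL}.

In Sections~\ref{sec:symp}--\ref{sec:Phi} we map the contact complex to an
equivariant Floer complex. The map counts cylinders which are holomorphic
at one end and solve Floer's equation at the other, as in
\cite[\S6]{BO1} and \cite{BEE}. Only moduli spaces of dimension $\le1$
are needed. A single non-regular curve could appear in their boundary,
namely a pair of pants covering an orbit cylinder. We exclude it by an
asymptotic estimate, in the spirit of \cite{HT,HN1,BH1}.

Finally, we filter by the period, using a variant of the filtration of
McLean--Ritter \cite{MR}. The map is triangular with invertible diagonal.
This gives both $\p^2=0$ and the exact sequence in
Section~\ref{sec:proof}. Section~\ref{sec:ex} contains examples.

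\medskip

\noindent{\bf Note on the analytic input.} We use the following standard
results without proof:
generic regularity of somewhere injective curves \cite{D,We};
regularity of Floer-type cylinders, and transversality of their
evaluation maps, under generic Hamiltonian perturbations \cite{FHS,HS};
Floer and SFT compactness \cite{BEHWZ,BO3};
asymptotic formulas and winding numbers of eigenfunctions \cite{HWZ,Si};
and the gluing of \emph{regular} configurations with coherent
orientations \cite{BM,BO1,P}. We never glue a non-regular curve.

\section{Adapted contact forms}\label{sec:adapted}

\subsection{Definition and existence}

Let $b_0,\dots,b_{n-2}\in(0,1/L)$, with $b_1,\dots,b_{n-2}$ distinct. On
$\C^{n-1}$ put
\[
Bz=(b_0\bar z_0,-ib_1z_1,\dots,-ib_{n-2}z_{n-2}),\qquad
\sigma_\pm z=(\pm z_0,z_1,\dots,z_{n-2}).
\]

\begin{definition}\label{def:adapted}
A simple Reeb orbit of period $T\le L$ is {\bf standard} if its linearized
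return map is symplectically conjugate to $\sigma_\pm e^{TB}$ for some
such $B$. It is {\bf twisted} if the sign is negative. A nondegenerate
contact form is {\bf $L$-adapted} if $L$ is not a period, distinct orbits
of period $\le L$ have distinct periods, and all simple orbits of period
$\le L$ are standard.
\end{definition}

The eigenvalues of $\sigma_\pm e^{TB}$ are simple, so being standard is an
open condition. Iterates of period $\le L$ of a standard orbit are
nondegenerate. The sign of $\det(\sigma_\pm e^{TB}-1)$ is $\mp$.

\begin{lemma}\label{lem:local}
Let $\gamma$ be a simple orbit of $\lambda$, with period $T$ and
linearized return map $P$. Let $P'$ be symplectic with
$\det(P-1)\det(P'-1)>0$, and let $T'<2T$. One can modify $\lambda$ in an
arbitrarily small flow box $V$ around a point of $\gamma$ so that:
\begin{enumerate}
\item[(a)] $\gamma$ is still an orbit of period $T$, with linearized
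return map $P'$;
\item[(b)] no other closed orbit of period $\le T'$ meets $V$;
\item[(c)] the new form is diffeomorphic to $f\lambda$, with $f$
arbitrarily $C^0$-close to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a short flow box $[0,1]\times\mathbb D$ on which
$\lambda=c\,d\tau+\beta$. Here $c>0$ is constant, $d\beta$ is the
standard form on the ball $\mathbb D\subset\C^{n-1}$, $\beta(0)=0$, and
$\gamma$ is the axis $z=0$. Let $\phi$ be the return map of
$\{0\}\times\mathbb D$.

The set of symplectic matrices without the eigenvalue $1$ has two
components, distinguished by the sign of $\det(P-1)$ \cite{SZ}. Join $P$
to $P'$ in this set by a path $P_\sigma=P\Psi_\sigma$, $\sigma\in[0,1]$,
with $\Psi_0=1$. Let $Q_\sigma$ be quadratic Hamiltonians generating
$\Psi_\sigma$. Given $r,\epsilon>0$, choose $b:\mathbb D\to[0,1]$ equal to
$1$ near $0$, supported in $\{|z|<r\}$, and with
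$|db|\le\epsilon/|z|$. A slowly varying function of $\log|z|$ will do.
Let $\chi:[0,1]\to[0,1]$ increase from $0$ to $1$ and be constant near
the ends. Set
\[
G_\tau(z)=\chi'(\tau)\,b(z)\,Q_{\chi(\tau)b(z)}(z),\qquad
\lambda'=\lambda+G\,d\tau,\qquad V=[0,1]\times\{|z|\le r\}.
\]
The kernel of $d\lambda'$ is spanned by $\p_\tau+Y$, where
$\iota_Yd\beta=d_zG$. We have $G=O(|z|^2)$ and $Y=O(|z|)$, so
$\lambda'(\p_\tau+Y)=c+O(r^2)$. For small $r$ all the forms
$\lambda+\sigma G\,d\tau$, $\sigma\in[0,1]$, are therefore contact.
Gray's theorem gives (c) with $\log f=O(r^2)$.

The new return map is $\phi\circ\psi$, where $\psi$ is the time-one map
of $Y$. If $b$ were constant, $\psi$ would be $\Psi_b$. The terms of $Y$
that contain $db$ are $O(\epsilon|z|)$. Along a trajectory of $Y$ the norm
$|z|$ changes by a bounded factor, so $b$ changes by $O(\epsilon)$.
Gronwall's inequality gives $\psi(z)=\Psi_{b(z)}z+O(\epsilon|z|)$, whence
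\[
\phi\circ\psi(z)-z=(P_{b(z)}-1)z+O(\epsilon|z|)+O(|z|^2).
\]
The matrices $(P_\sigma-1)^{-1}$ are bounded. So for small $\epsilon$ and
$r$, the origin is the only fixed point in $\{|z|\le r\}$. Near the
origin $\psi=\Psi_1$, which proves (a). An orbit meeting $V$ makes its
first two returns to the section at times tending to $T$ and $2T$ as
$r\to0$. If its period is at most $T'$, it closes up at the first return
and equals $\gamma$. This proves (b).
\end{proof}

\begin{proposition}\label{prop:dense}
The $L$-adapted forms are $C^0$-dense among the contact forms for $\xi$.
\end{proposition}

\begin{proof}
Choose $\ell_0<\dots<\ell_N=L$ with $\ell_0$ below the minimal period and
$\ell_{i+1}<2\ell_i$. Suppose that $\ell_i$ is not a period and that all
simple orbits of period $\le\ell_i$ are standard. This persists under
$C^\infty$-small perturbations. We may thus assume that the form is
nondegenerate and that $\ell_{i+1}$ is not a period.

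There are finitely many simple orbits with period in
$(\ell_i,\ell_{i+1})$. Apply Lemma~\ref{lem:local} to each of them in
turn, with $T'=\ell_{i+1}$ and $P'=\sigma_\pm e^{TB}$ for the appropriate
sign. Take each flow box disjoint from the other simple orbits of period
$\le\ell_{i+1}$. No orbit of period $\le\ell_{i+1}$ is created, so our
hypothesis now holds at $\ell_{i+1}$. After $N$ steps, a last
$C^\infty$-small perturbation makes the form nondegenerate and separates
the periods.
\end{proof}

\subsection{Normal coordinates}\label{sec:normal}

From now on $\lambda$ is $L$-adapted, and \emph{orbit} means closed Reeb
orbit of period $\le L$. After rescaling $\om$ we may assume that $\hW$
contains $[-3,\infty)\times M$, with coordinate $a$ on the first factor
and $\om=d(e^a\lambda)$.

Let $\gamma$ be a simple orbit. Composing the linearized Reeb flow with
$e^{-\tau B}$ identifies $\xi|_\gamma$ with the quotient of
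$\R\times\C^{n-1}$ by $(\tau+T_\gamma,z)\sim(\tau,\sigma_\pm z)$. In this
frame the linearized flow is $\dot z=Bz$. The frame gives tubular
coordinates $(a,\tau,z)$ around $Z=\R\times\gamma=\{z=0\}$.

Let $\mu$ be the Conley--Zehnder index, and put $\mu'=\mu+n-2$. Each of
the last $n-2$ factors rotates through an angle in $(-1,0)$ along any
iterate of period $\le L$, and so contributes $-1$ to $\mu$. The first
factor is hyperbolic. Hence, in trivializations pulled back from
$\gamma$,
\begin{equation}\label{eq:linear}
\mu'(\gamma^k)=k\,\mu'(\gamma),\qquad
\mu'(\gamma)\text{ is odd}\iff\gamma\text{ is twisted}.
\end{equation}
The {\bf bad} orbits are thus the even iterates of twisted orbits. The
other orbits are {\bf good}.

An $\om$-compatible almost complex structure $J$ on $\hW$ is
{\bf admissible} if the following holds on $\{a\ge-3\}$: it is
translation invariant, it preserves $\xi$, it sends $\p_a$ to the Reeb
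field $R_\lambda$, and it equals $i$ in the above frames. We also write
$J$ for the induced structure on $\R\times M$.

Consider a holomorphic curve near $Z$ with $d\tau$ bounded. The
$\xi$-component of the Cauchy--Riemann equation reads
\begin{equation}\label{eq:normal}
(dz-Bz\,d\tau)^{0,1}=O\big(|z|(|z|+|dz|)\big).
\end{equation}
Along a cover of $Z$ its linearization is
\begin{equation}\label{eq:model}
\p_az+i\p_\tau z-iBz=0 .
\end{equation}
This equation splits into its $n-1$ components. Over an iterate
$\gamma^k$ of period $T$, the solutions $e^{\nu a}f(\tau)$ have the
following {\bf exponents} $\nu$.
\begin{itemize}
\item For $z_j$ with $j\ge1$: $\nu=b_j+2\pi q/T$ with $q\in\Z$. The winding
number of $f$ is $q$.
\item For $z_0$: $\nu=\pm\sqrt{b_0^2+(2\pi q/T)^2}$ with $q\ge0$. The
winding number is $\pm q$. Here $q\in\Z+\frac12$ if $\gamma$ is twisted
and $k$ is odd, and $q\in\Z$ otherwise. The exponents $\pm b_0$ are
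simple.
\end{itemize}
Fix $m<1/L$ larger than the numbers $b_0$ of all simple orbits. Then
\begin{equation}\label{eq:gap}
\text{the only exponent that can lie in $[-m,0]$ is $-b_0$.}
\end{equation}

\section{Contact homology}\label{sec:contact}

\subsection{Multiple covers}

By a {\bf curve} we mean a connected holomorphic curve of genus zero, in
$\R\times M$ or $\hW$, with exactly one positive puncture and asymptotic
there to an orbit. Curves in $\hW$ are planes. A curve in $\R\times M$ is
{\bf trivial} if it is the cylinder over an orbit. A {\bf pair of pants}
is a cover of some $Z$ with exactly one branch point. Its positive end is
an iterate $\gamma^{k+l}$ and its negative ends are $\gamma^k$ and
$\gamma^l$.

\begin{lemma}\label{lem:index}
Let the curve $u$ be a $k$-fold cover of a somewhere injective curve $v$,
with $b$ branch points in its punctured domain, counted with
multiplicity. Then $\ind u=k\ind v+b$.
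\end{lemma}

\begin{proof}
Trivialize $\xi$ along the simple orbits. If $u$ has asymptotes
$\gamma_+$ and $\gamma_1,\dots,\gamma_r$, its domain has Euler
characteristic $\chi(u)=1-r$, and
\begin{align*}
\ind u&=(n-3)\chi(u)+\mu(\gamma_+)-\textstyle\sum_i\mu(\gamma_i)+2c_1(u)\\
&=-\chi(u)+\mu'(\gamma_+)-\textstyle\sum_i\mu'(\gamma_i)+2c_1(u).
\end{align*}
The curve $v$ also has genus zero and one positive puncture, so the same
formula applies to it. By \eqref{eq:linear}, all the terms of the second
line except the first are multiplied by $k$ in passing from $v$ to $u$.
The Riemann--Hurwitz formula gives $\chi(u)=k\chi(v)-b$.
\end{proof}

We call $J$ {\bf generic} if all somewhere injective curves and spheres
are regular, and if the somewhere injective planes of index $0$ avoid the
spheres with $c_1=0$. Such $J$ form a residual set among the admissible
ones. Prescribing $J$ along the orbits causes no difficulty, because a
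nontrivial somewhere injective curve has injective points away from them.
By the maximum principle, all spheres lie outside $\{a>-3\}$. By
\eqref{eq:sp} they have $c_1\ge0$, and those with $c_1=0$ sweep out a set
of codimension at least $4$. We fix a generic $J$.

\begin{proposition}\label{prop:low}
\begin{enumerate}
\item[(a)] A nontrivial curve in $\R\times M$ has index $\ge1$. If its
index is $1$, it is somewhere injective or a pair of pants. Up to
translation there are finitely many somewhere injective curves of
index~$1$.
\item[(b)] A plane in $\hW$ has index $\ge0$. If its index is $0$, it is
somewhere injective and asymptotic to an odd iterate of a twisted orbit.
There are finitely many such {\bf rigid} planes below any given area.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If the underlying curve $v$ is nontrivial, then $\ind v\ge1$ by
regularity and translation invariance. Lemma~\ref{lem:index} gives
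$\ind u\ge k$. If $v$ is trivial, then $\ind u=b$. It follows that a
building of index $1$ has only one nontrivial component. A limit of
somewhere injective curves of index $1$ is therefore a curve of index $1$
with positive $d\lambda$-area. It is somewhere injective, hence isolated.

(b) A $k$-fold cover of a plane by a plane has $b=k-1$, so
$\ind u\ge k-1$. The index of a plane asymptotic to $\gamma$ has the
parity of $\mu'(\gamma)-1$, and we apply \eqref{eq:linear}. A building of
index $0$ has no nontrivial component in $\R\times M$, by (a). It thus
consists of one rigid plane and spheres with $c_1=0$. By genericity there
are no spheres, and finiteness follows.
\end{proof}

\subsection{The linearized differential}

In each free homotopy class of $W$ choose a reference loop and a
trivialization of $TW$ along it. Join each orbit to its reference loop,
as in \cite[\S3.1]{BO1}. This fixes the integers $\mu(\gamma)$ and assigns
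a class in $H_2(W;\Z)$ to each plane or cylinder. Let $C^{\le\ell}$ be the
free $\Lambda$-module on the good orbits of period $\le\ell$, graded by
$|\gamma|=\mu(\gamma)+n-3$.

An {\bf anchored cylinder} from $\gamma_+$ to $\gamma_-$ consists of the
following data.
\begin{itemize}
\item A curve of index $1$ in $\R\times M$, up to translation, with
positive end $\gamma_+$ and a distinguished negative end $\gamma_-$.
\item For each other negative end $\gamma_i$, a rigid plane asymptotic to
$\gamma_i$ and one of the $\kappa_{\gamma_i}$ ways of matching the two
ends.
\end{itemize}

\begin{lemma}\label{lem:pants}
Suppose that the curve of an anchored cylinder is a pair of pants, and
that $\gamma_+$ is good. Then $\gamma_+=\gamma^{k+l}$ and
$\gamma_-=\gamma^k$, with $\gamma$ twisted, $l$ odd and $k$ even. In
particular $\gamma_-$ is bad.
\end{lemma}

\begin{proof}
The end $\gamma^l$ bounds a rigid plane, so $\gamma$ is twisted and $l$ is
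odd. Since $\gamma_+$ is good, $k+l$ is odd.
\end{proof}

An anchored cylinder $v$ between good orbits is therefore made of
somewhere injective regular curves. All its ends are good, so coherent
orientations give it a sign $\epsilon(v)$. We set
\begin{equation}\label{eq:diff}
\p\gamma_+=\kappa_{\gamma_+}\sum_{\gamma_-\text{ good}}\ \sum_v
\epsilon(v)\,e^{[v]}\gamma_- .
\end{equation}
By Proposition~\ref{prop:low} this defines an endomorphism of
$C^{\le\ell}$ with integer coefficients, which strictly lowers the period.
It is the linearized differential of \cite[\S3.1]{BO1}, written without
asymptotic markers. We prove $\p^2=0$ in Section~\ref{sec:proof}, and we
write $HC^{\le\ell}_*$ for the homology.

\begin{remark}\label{rmk:Pardon}
Pardon's virtual counts equal the ordinary counts for compactified moduli
spaces that are regular and of dimension zero \cite[Theorem~1.1]{P}. We
have just checked this property for every moduli space entering
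\eqref{eq:diff}. So for $R=\Q$ and any perturbation data, $(C^{\le L},\p)$
is the truncated linearization of Pardon's algebra at the augmentation
of $W$, up to rescaling the generators.
\end{remark}

\section{Symplectic homology}\label{sec:symp}

\subsection{Hamiltonians}

Let $\mathcal S$ consist of $0$ and the periods $\le L$. The monotonicity
lemma gives $\hbar>0$ such that a nonconstant holomorphic curve through
$\{a=-\frac12\}$, without boundary in $\{-1<a<0\}$, has area at least
$\hbar$ in that region. Choose $\eps<\hbar/10$ so that the points of
$\mathcal S$ are more than $10\eps$ apart. Then choose
$\eta\in(0,\frac14)$ with $L(e^{3\eta}-1)<\eps$.

Let $c:\R\to[0,L]$ be smooth. We require that $c$ vanish for $a\le0$ and
for $a\ge2$, that $c'>0$ on $(0,\eta)$, and that $c=L$ on $[\eta,1]$. Put
$h(a)=\int_0^ae^bc(b)\,db$, extended by zero to $\hW$. With the convention
$\iota_{X_h}\om=-dh$ we have $X_h=c(a)R_\lambda$.

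Each orbit $\gamma$ gives a circle of $1$-periodic orbits of $X_h$, at the
level $a_\gamma\in(0,\eta)$ where $c=T_\gamma$. Choose cutoff functions
$\chi_\gamma(a,|z|)$ equal to $1$ near these circles, with disjoint
supports in $\{0<a<\eta\}$. Set
\[
G_t=\delta\sum_\gamma\chi_\gamma\,
\cos\big(2\pi\kappa_\gamma(\tau/T_\gamma-t)\big),\qquad t\in S^1=\R/\Z .
\]
For small $\delta>0$ the $1$-periodic orbits of $h+G_t$ in
$\{0<a<\eta\}$ are nondegenerate, and there are two for each $\gamma$
\cite{CFHW}. The orbit $\hg$ at the minimum of the cosine has index
$\mu(\gamma)+1$. The orbit $\cg$ at the maximum has index $\mu(\gamma)$.
We call these orbits {\bf generators}. The $\Lambda$-module $SC^{\le\ell}$
is freely spanned by the generators with $T_\gamma\le\ell$.

We use the Morse model of the Borel construction \cite{BO4,Z}. Consider
the flow on $S^\infty\subset\C^\infty$ obtained by normalizing
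$(y_k)\mapsto(e^{ks}y_k)$. Let $Q_j\cong\C^j$ be the space of parametrized
flow lines $y(s)$ with $y(0)$ a positive multiple of
$(1,y_1,\dots,y_j,0,\dots)$. Let $P_j\subset Q_j$ be the subset where
$y_j\ne0$. Put $\theta_k=\arg(y_k)/2\pi$; this is constant along a flow
line.

Choose $\beta:[0,1]\to[0,1]$ increasing, equal to $0$ on $[0,\frac34]$ and
to $1$ near $1$. Choose a compactly supported mollifier $\psi$ on $\R$.
Define
\[
G^y_{s,t}=\int\psi(s-s')\sum_k\beta(|y_k(s')|)\,G_{t-\theta_k}\,ds',
\qquad H^y=h+G^y .
\]
At most one term of the sum is nonzero for each $s'$. Hence
\begin{equation}\label{eq:small}
\|G^y_{s,t}\|_{C^1(\hW)}+\|\p_sG^y_{s,t}\|_{C^0(\hW)}\le C\delta,
\end{equation}
with $C$ independent of $y$ and $j$. These Hamiltonians are compatible
with shifting the coordinates of $S^\infty$, with the circle action, and
with the breaking of flow lines.

\subsection{Moduli spaces}

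For generators $x_\pm$, let $\cM_j^A(x_+,x_-)$ be the space of pairs
$(y,u)$ modulo translation in $s$. Here $y\in P_j$, and
$u:\R\times S^1\to\hW$ is a solution in the class $A$ of
\begin{equation}\label{eq:Floer}
\p_su+J(\p_tu-X_{H^y})=0,\qquad u(-\infty,t)=x_-(t),\quad
u(+\infty,t)=x_+(t-\theta_j).
\end{equation}
For $j=0$ we omit the solutions that are independent of $s$.

Let $\rho:\R\to[0,1]$ be nonincreasing, equal to $1$ for $s\le0$ and to
$0$ for $s\ge1$. For an orbit $\gamma$, good or bad, and a generator $x$,
the {\bf mixed moduli space} $\cN_j^A(\gamma,x)$ consists of the pairs
$(y,u)$ with $y\in Q_j$ and $u$ a solution in the class $A$ of
\begin{equation}\label{eq:mixed}
\p_su+J(\p_tu-\rho(s)X_{H^y})=0,\qquad u(-\infty,\cdot)=x .
\end{equation}
We require $s=+\infty$ to be a positive puncture asymptotic to some
parametrization of $\gamma$. The expected dimensions are
\begin{align*}
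\dim\cM_j^A(x_+,x_-)&=\mu(x_+)-\mu(x_-)+2c_1(A)+2j-1,\\
\dim\cN_j^A(\gamma,x)&=\mu(\gamma)+1-\mu(x)+2c_1(A)+2j .
\end{align*}

We keep $J$ fixed and achieve regularity by small Hamiltonian
perturbations supported in $\{0<a<\eta\}$. Every solution lies in this
region for $s\ll0$. We first perturb $G_t$, keeping its $2$-jet along the
generators. We then perturb both families of equations by induction on
$j$. These perturbations decay exponentially in $s$ and are compatible
with breaking. They commute with translations in \eqref{eq:Floer}, and
they are supported in $\{s\le0\}$ in \eqref{eq:mixed}. They can be taken
as small as we like, and so that \eqref{eq:small} persists.

For a generic choice all the moduli spaces are regular. Moreover, those of
dimension $\le1$ avoid the spheres with $c_1=0$, since their elements
sweep out sets of dimension $\le3$. Because $J$ does not depend on $y$,
condition \eqref{eq:sp} suffices here for all $j$.

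Let $\delta_j:SC^{\le\ell}\to SC^{\le\ell}$ be the signed count of the
zero-dimensional spaces $\cM_j^A$, with input $x_+$ and weight $e^A$. The
compactness needed for this is checked in Section~\ref{sec:filt}. The
one-dimensional spaces give the usual relations
$\sum_i\delta_i\delta_{j-i}=0$ \cite{BO4,Z}. With a formal variable $U$ of
degree $-2$, we obtain the complex
\[
\cK^{\le\ell}=SC^{\le\ell}[[U]],\qquad d=\sum_{j\ge0}U^j\delta_j .
\]
Only series of homogeneous degree, and finite sums of them, are allowed.
We set
\[
SH^{+,\le\ell}_*=H_*(\cK^{\le\ell}/U\cK^{\le\ell}),\qquad
SH^{+,S^1,\le\ell}_*=H_*(\cK^{\le\ell}[U^{-1}]/U\cK^{\le\ell}).
\]

\begin{remark}\label{rmk:usual}
These are the usual truncated groups. By the integrated maximum principle
\cite[Lemma~7.2]{AS}, solutions of \eqref{eq:Floer} stay in $\{a\le\eta\}$.
So $h$ may be replaced by a Hamiltonian of slope $L$ at infinity.
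Perturbing it to a small Morse function on $\{a\le0\}$ and dividing out the
constant orbits gives the same homology, by continuation. This is the
definition of \cite{BO1,BO4} when $\om$ vanishes on tori, and of \cite{MR}
in the presence of spheres.
\end{remark}

\section{Filtrations}\label{sec:filt}

Let $\varphi(a)$ be a smooth nondecreasing function which vanishes for
$a\le-2$, equals $e^a$ on $[-1,2\eta]$, and is constant for $a\ge1$. The
exact form $\Omega=d(\varphi\lambda)$ on $\hW$ is nonnegative on complex
lines, and it equals $\om$ on $\{-1\le a\le2\eta\}$. Put
$k_\varphi(a)=\int_0^a\varphi'c\ge0$, so that
$\iota_{X_h}\Omega=-dk_\varphi$.

Let $u$ solve \eqref{eq:Floer} or \eqref{eq:mixed}, with the convention
$\rho\equiv1$ in the first case. Define
\[
F(s)=\int_{S^1}u(s,\cdot)^*(\varphi\lambda)
-\rho(s)\int_{S^1}(k_\varphi+G^y_{s,t})(u(s,t))\,dt .
\]
Since $\Omega=\om$ on the support of $G^y$, differentiation gives
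\begin{equation}\label{eq:dF}
F'=E(s)-\rho'\int_{S^1}(k_\varphi+G^y)\,dt-\rho\int_{S^1}\p_sG^y\,dt,
\end{equation}
where $E(s)=\int_{S^1}\Omega(\p_su,J\p_su)\,dt\ge0$.

The same formula, with $\rho=1$, defines $F$ on loops. It vanishes on the
constant loops in $\{a\le0\}$. On the $1$-periodic orbits of $X_h$ at level
$a_\gamma$ it equals $e^{a_\gamma}T_\gamma-h(a_\gamma)$, which lies in
$[T_\gamma,T_\gamma+\eps)$.

We use two functions $\varphi$. The first, $\varphi_1$, is bounded by
$e^{3\eta}$. The second, $\varphi_2$, has $\varphi_2(1)$ so large that
\begin{equation}\label{eq:neg}
F_2<0\quad\text{on all loops $x$ in $\{a\ge1\}$ with }
\textstyle\int x^*\lambda\le\max\mathcal S .
\end{equation}
This is possible because $k_\varphi(1)\ge L(\varphi(1)-e^\eta)$ and
$L>\max\mathcal S$.

\begin{lemma}\label{lem:filt}
For $\delta$ small enough the following holds for all $j$ and $A$. Let $u$
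solve \eqref{eq:Floer} or \eqref{eq:mixed}, and let $T_\pm$ be the periods
of the Reeb orbits underlying its ends.
\begin{enumerate}
\item[(a)] $F_i(s)\ge T_--4\eps>0$ for all $s$ and $i=1,2$.
\item[(b)] $T_-\le T_+$.
\item[(c)] If $T_-=T_+$ and $j\le1$, then $u$ stays in $\{a>-\frac12\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\rho=1$ near $s$. If the loop $u(s,\cdot)$ avoids
$\{0\le a\le\eta\}$, then $F'(s)=E(s)\ge0$. Suppose instead that it meets
this set, and that $E(s)$ and $\delta$ are small. On
$\{-1\le a\le2\eta\}$ the quantity $E(s)$ controls the $L^2$-norm of
$\p_tu-X_{H^y}$, and $X_h$ preserves $a$. So the loop cannot leave this
larger set. By the Arzel\`a--Ascoli theorem it is $W^{1,2}$-close to a
$1$-periodic orbit of $X_h$, and $F(s)$ is within $3\eps$ of $\mathcal S$.

Thus there is $E_0>0$, independent of $j$ and of small $\delta$, such that
for these loops $E(s)\ge E_0$ unless $F(s)$ is within $3\eps$ of
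$\mathcal S$. Take $C\delta<\min(E_0,\eps/2)$. By \eqref{eq:small} and
\eqref{eq:dF}, wherever $\rho=1$ the function $F$ is nondecreasing as long
as its distance to $\mathcal S$ exceeds $3\eps$.

Now $F(-\infty)$ is within $2\eps$ of $T_-$, so $F\ge T_--3\eps$ where
$\rho=1$. In the mixed case $F$ loses at most $\eps$ on $[0,1]$, because
$-\rho'k_\varphi\ge0$, and it is nondecreasing afterwards. This proves (a).
Since $F_1(+\infty)\le T_++2\eps$ in both cases, (b) follows.

For $j\le1$ the total variation of $G^y$ in $s$ is $O(\delta)$. If
$T_-=T_+$, then \eqref{eq:dF} for $\varphi_1$ gives
$\int E\,ds\le5\eps<\hbar$. The map $u$ is holomorphic in $\{-1<a<0\}$ and
its ends lie above this region. Hence it cannot reach $\{a=-\frac12\}$.
\end{proof}

Every $1$-periodic orbit of $h+G_t$ which is not a generator has $F_2\le0$,
by \eqref{eq:neg}. By (a), Floer breaking can only occur at generators.
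For fixed $j$, a bound on $\om(A)$ bounds the energy. A sphere bubble with
$c_1\ge1$ lowers the dimension by at least $2$, and those with $c_1=0$
are excluded by genericity. So the spaces $\cM_j^A$ of dimension $\le1$
are compact up to breaking, as claimed above. By (b), the complexes
$\cK^{\le\ell}$ form a finite filtration of $\cK^{\le L}$. Its subquotients
are
\[
\cK_\gamma=\Lambda[[U]]\,\cg\oplus\Lambda[[U]]\,\hg .
\]

\begin{proposition}\label{prop:gr}
Assume that $\kappa_\gamma$ is invertible in $R$. If $\gamma$ is bad, then
$\cK_\gamma$ is acyclic. If $\gamma$ is good, then $H_*(\cK_\gamma)$ is
the free $\Lambda$-module on $\hg$, and $U$ acts on it by zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:filt}(c), the solutions that contribute to $\delta_0$ and
$\delta_1$ on $\cK_\gamma$ lie in a region where $\om$ is exact. Their
energy is $O(\delta)$. For small $\delta$ they therefore stay near the
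circle of orbits at level $a_\gamma$, and have class $0$. Hence $\delta_0$
and $\delta_1$ are the operations of the local Floer complex of this
circle, which are known over $\Z$:
\begin{itemize}
\item $\delta_0\cg=0$, and $\delta_0\hg=\pm2\cg$ if $\gamma$ is bad
\cite{BO3}, \cite[\S4]{BO1};
\item $\delta_1\cg=\pm\kappa_\gamma\hg$ if $\gamma$ is good \cite{BO4,Z}.
\end{itemize}
By parity, $d\cg=f\hg$ and $d\hg=g\cg$ with $f,g\in\Lambda[[U]]$, and
$fg=0$. If $\gamma$ is bad, then $\kappa_\gamma$ is even and
$g=\pm2+O(U)$ is a unit. If $\gamma$ is good, then
$f=U(\pm\kappa_\gamma+O(U))$ is $U$ times a unit, and so $g=0$.
\end{proof}

\section{A filtered quasi-isomorphism}\label{sec:Phi}

\subsection{Compactness of the mixed moduli spaces}

\begin{lemma}\label{lem:C0}
A solution of \eqref{eq:mixed} asymptotic to an orbit of period $T$
satisfies $a\circ u\le2+2T+T\max(s+1,0)$.
\end{lemma}

\begin{proof}
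The map $u$ is holomorphic where $a>2$. So $f=\max(a\circ u-2,0)$ is
subharmonic. It vanishes for $s\ll0$ and equals $Ts+O(1)$ for $s\gg0$.
Hence $\Delta f$ is a positive measure of mass $T$, and with $\zeta=s+it$,
\[
f(\zeta)=\frac1{2\pi}\int\log\big|1-e^{2\pi(\zeta-\zeta')}\big|\,
\Delta f(\zeta').
\]
The circle average $\bar f(s)$ is convex, with slope in $[0,T]$. The
kernel minus its circle average lies between
$\frac1{2\pi}\log(1-e^{-2\pi|s-s'|})$ and $\frac1{2\pi}\log2$. The lower
bound has integral $-\frac1{12}$ over $s\in\R$. Thus $f\le\bar f+T$
everywhere, and $f(s,\cdot)\ge\bar f(s)-T$ for some $s\in[-1,0]$.

If $\bar f(-1)>T$, this loop $u(s,\cdot)$ lies in $\{a>2\}$. The integral
of $\lambda$ over it is $\bar f'(s)\le T$. Then $F_2(s)<0$ by
\eqref{eq:neg}, which contradicts Lemma~\ref{lem:filt}(a). So
$\bar f(-1)\le T$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:limits}
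Fix $j$ and a bound on $\om(A)$. The zero-dimensional spaces
$\cN_j^A(\gamma,x)$ have finitely many elements in total. A sequence in a
one-dimensional space, with no subsequence converging in that space, has
a subsequence converging to one of the following.
\begin{enumerate}
\item[(I)] A rigid element of $\cN_{j-i}(\gamma,x')$ together with a rigid
element of $\cM_i(x',x)$.
\item[(II)] An anchored cylinder from $\gamma$ to some $\gamma'$, together
with a rigid element of $\cN_j(\gamma',x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:C0}, Floer compactness applies on each half-cylinder
$\{s\le s_0\}$. On $\{s\ge1\}$ the maps are holomorphic and SFT compactness
applies. By Lemma~\ref{lem:filt}(a), Floer breaking occurs only at
generators. For the same reason, the limit of the maps themselves does not
have a removable singularity at $s=+\infty$, since there $F$ would tend to
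$0$. It is therefore a mixed solution.

The flow lines may break as well. The piece seen by the mixed solution is
then a shifted and rotated element of some $Q_{j-i}$. The condition at
$s=+\infty$ is invariant under rotation, so this piece gives an element of
$\cN_{j-i}$.

The limit thus consists of one mixed solution, Floer trajectories, curves
in $\R\times M$, planes in $\hW$ and spheres. Every component in
$\R\times M$ has a positive puncture, and exactly one because the genus is
zero. The dimension of the original space is the sum of the following
contributions.
\begin{itemize}
\item The mixed solution contributes the dimension of its moduli space,
which is $\ge0$.
\item Each Floer trajectory contributes at least $1$.
\item Each nontrivial curve in $\R\times M$ contributes at least $1$, and
each plane at least $0$, by Proposition~\ref{prop:low}.
\item Each sphere contributes $2c_1\ge0$.
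\end{itemize}
If the sum is at most $1$, any sphere has $c_1=0$. Planes occur only below
a nontrivial curve in $\R\times M$, so they are all rigid. No component
meets a sphere with $c_1=0$, by genericity, so there are no spheres. The
lemma follows.
\end{proof}

\subsection{Excluding pairs of pants}

We impose one more generic condition on the perturbations.

\begin{lemma}\label{lem:slow}
For a generic choice, no rigid mixed solution asymptotic to a bad orbit
satisfies $z=O(e^{-ma})$ at its positive end.
\end{lemma}

\begin{proof}
Choose $m'\in(b_0,m)$. By the asymptotic formula, such a solution
converges to the orbit cylinder in the Sobolev space with weight
$e^{m'a}$. The exponents in the directions tangent to $Z$ are multiples of
$2\pi/T$, where $T\le L$ is the period, and $2\pi/T>m$. By
\eqref{eq:gap}, raising the weight from a small positive value to $m'$
crosses only the simple exponent $-b_0$. So the weighted problem has index
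$-1$. The Sard--Smale argument applies to it unchanged, since the
perturbations are supported in $\{s\le0\}$. Generically it has no
solutions.
\end{proof}

\begin{proposition}\label{prop:nopants}
If $\gamma$ is good, then the curve of the anchored cylinder in a limit of
type {\rm(II)} is somewhere injective.
\end{proposition}

\begin{proof}
Suppose that a sequence $u_\nu$ converges to a configuration of type (II)
whose curve is a pair of pants over a simple orbit $\gamma_0$. By
Lemma~\ref{lem:pants}, $\gamma_0$ is twisted and the positive end is
$\gamma_0^{k+l}$ with $k$ even and $l$ odd. The end $\gamma_0^l$ is capped
by a plane, and the bad end $\gamma_0^k$ by a rigid mixed solution
$u_\infty$. We show that $u_\infty$ satisfies $z=O(e^{-ma})$, which
contradicts Lemma~\ref{lem:slow}.

Fix a large $a_0>2$. For large $\nu$, the map $u_\nu$ is holomorphic on
$\Sigma_\nu=\{a\circ u_\nu\ge a_0\}$ and sends it into the tubular
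neighbourhood of $Z$. The surface $\Sigma_\nu$ consists of a core at a
height $r_\nu\to\infty$, an end above the core, and two long necks below
it. Let $z_\nu$ be the normal component of $u_\nu$, and put
\[
N_\nu=\max_{\Sigma_\nu}\ e^{m\min(a,r_\nu)}|z_\nu| .
\]
The maximum exists because $z_\nu\to0$ at the puncture. It suffices to
prove that $N_\nu$ is bounded. Indeed, the bound then passes to the limit
on the neck above $u_\infty$.

Assume that $N_\nu\to\infty$ along a subsequence, and let the maximum be
attained at $q_\nu$. Then $a(u_\nu(q_\nu))\to\infty$. After translation in
$a$, the maps $u_\nu$ converge near $q_\nu$ to an orbit cylinder or to the
pair of pants. By \eqref{eq:normal}, $z_\nu$ solves a linear
Cauchy--Riemann equation whose coefficients converge to those of
\eqref{eq:model}. By elliptic estimates, a subsequence of
$z_\nu/|z_\nu(q_\nu)|$ converges locally to a nonzero solution $z$ of
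\eqref{eq:model}. There are three cases.

\emph{The points $q_\nu$ escape into the upper end.} Then $z$ is bounded
on an entire cylinder. This is impossible because $0$ is not an exponent.

\emph{They escape into a neck.} Then $|z|\le e^{-ma}$ on an entire
cylinder. This is impossible because $-m$ is not an exponent.

\emph{They stay at bounded distance from the core.} Then $z$ is defined on
the pair of pants. It is bounded at the positive end and is $O(e^{-ma})$
at the negative ends. So the leading exponent of each nonzero component is
negative at the positive end, and is $\ge-m$ at the negative ends. The
list in Section~\ref{sec:normal} gives the following bounds on the
asymptotic winding numbers:
\[
\begin{array}{c|ccc}
&\gamma_0^{k+l}&\gamma_0^k&\gamma_0^l\\ \hline
z_0&\le-\frac12&\ge0&\ge\frac12\\
z_j,\ j\ge1&\le-1&\ge0&\ge0
\end{array}
\]
The number of zeros of a nonzero component is its winding number at the
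positive end minus those at the negative ends. For $z_0$, which is defined
up to sign, apply this to $z_0^2$. The table makes this number negative,
whereas all zeros count positively by the similarity principle. Hence
$z=0$, a contradiction.
\end{proof}

\subsection{The chain map}

For a good orbit $\gamma$, coherent orientations orient the spaces
$\cN_j^A(\gamma,x)$. Here $Q_j$ and $P_j$ carry their complex
orientations. Summing over the zero-dimensional spaces, we define
\[
\Phi_j(\gamma)=\kappa_\gamma\sum_{x,A}\#\cN_j^A(\gamma,x)\,e^Ax,\qquad
\Phi=\sum_{j\ge0}U^j\Phi_j .
\]
This map has degree $4-n$. By Lemma~\ref{lem:filt}(b) it sends
$C^{\le\ell}$ to $\cK^{\le\ell}$.

\begin{proposition}\label{prop:chain}
We have $d\circ\Phi=\pm\Phi\circ\p$.
\end{proposition}

\begin{proof}
Consider a one-dimensional space $\cN_j^A(\gamma,x)$ with $\gamma$ good. By
Lemma~\ref{lem:limits} and Proposition~\ref{prop:nopants}, all the
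components of its limit configurations are regular. Conversely, each
configuration of type (I) glues to exactly one end of this space. Each
configuration of type (II) whose curve is somewhere injective glues to
$\kappa_{\gamma'}$ ends, one for each matching at $\gamma'$.

If $\gamma'$ is bad, consecutive matchings have opposite signs and these
ends cancel \cite{BM}. If $\gamma'$ is good, all the matchings have the
same sign. Now multiply the signed count of ends by $\kappa_\gamma$. The
ends of type (I) give the coefficient of $e^Ax$ in
$\sum_i\delta_i\Phi_{j-i}(\gamma)$. By \eqref{eq:diff}, those of type (II)
give its coefficient in $\mp\Phi_j(\p\gamma)$. The total is zero.
\end{proof}

\begin{proposition}\label{prop:diag}
For $\delta$ small enough and $\gamma$ good, the image of $\Phi(\gamma)$ in
$\cK_\gamma$ is $(\pm\kappa_\gamma+O(U))\,\hg$.
\end{proposition}

\begin{proof}
By parity the image is a multiple of $\hg$. We must show that the elements
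of $\bigcup_A\cN^A_0(\gamma,\hg)$ contribute $\pm1$, in the class $A=0$.
We show that, before the generic perturbation, there is exactly one
element and that it is regular. This persists under a small perturbation.
Indeed, the solutions stay in $\{a>-\frac12\}$ by
Lemma~\ref{lem:filt}(c), and they cannot break at $\cg$, whose action is
less than that of $\hg$.

\smallskip\noindent
{\bf Step 1. Solutions in $Z$.} Write $T=T_\gamma$ and $H=h+G_t$. The
field $X_H$ is tangent to $Z$. On $Z$, the function $H$ depends only on $a$
and $\vartheta=\tau-Tt$. In terms of $v=a+i\vartheta$, equation
\eqref{eq:mixed} becomes
\begin{equation}\label{eq:tangent}
\p_sv+i\p_tv=T-\rho(s)\,e^{-a}(\p_aH+i\,\p_\vartheta H).
\end{equation}
Let $\zeta$ solve the linearized equation, be bounded at $+\infty$, and
decay at $-\infty$. We claim that $\zeta=0$.

Otherwise, since $\zeta$ is holomorphic near $+\infty$, its winding number
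there is $\le0$. At $-\infty$ the asymptotic operator is $-i\p_t-S$. Here
$S$ is $e^{-a}$ times the Hessian of $H-Te^a$ at $\hg$, so $S\ge0$. The two
eigenvalues with winding number $0$ are thus $\le0$. A solution that decays
at $-\infty$ is governed by a positive eigenvalue, and so has winding
number $\ge1$. Then $\zeta$ has a negative number of zeros, which is
absurd. The argument also applies for $\delta=0$.

Equation \eqref{eq:tangent} does not involve $t$ explicitly. Applying the
claim to $\p_tv$, we see that $v$ depends only on $s$. For $s\le0$ it is
then a negative gradient line of $H-Te^a$. It converges as $s\to-\infty$ to
the nondegenerate minimum $\hg$, so it is constant for $s\le0$. It extends
uniquely to all $s$, with $a'=T$ for $s\ge1$. Thus there is exactly one
solution in $Z$, and its class is $0$.

The linearized operator at this solution has index $0$. Its tangential
part is injective by the claim. Its normal part is an
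$O(\delta)$-perturbation of
\begin{equation}\label{eq:D}
\p_s+i\p_t-iTB:W^{1,2}\longrightarrow L^2,
\end{equation}
which is invertible because $0$ is not an exponent. Hence the solution is
regular.

\smallskip\noindent
{\bf Step 2. All solutions lie in $Z$.} Let $u_\nu$ be solutions for
$\delta_\nu\to0$. They lie in $\{a>-\frac12\}$, where $\om$ is exact, so
their energy is bounded. By Morse--Bott compactness \cite{BO3}, a
subsequence converges to a broken solution of the equations with
$\delta=0$. Each piece has nonnegative $d\lambda$-area, and these areas add
up to $T-T=0$. So no plane splits off, and all the pieces lie in $Z$. The
Floer pieces have zero energy, and for the mixed piece $v$ is independent
of $t$ by Step~1. Consequently
\[
\sup\big(|z_\nu|+|dz_\nu|+|\p_s\tau_\nu|+|\p_t\tau_\nu-T|\big)
\longrightarrow0 .
\]
The field $X_h$ has no $\xi$-component, and that of $X_{G_t}$ is
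$O(\delta|z|)$ near $Z$. So $z_\nu$ satisfies \eqref{eq:normal} with an
additional error $O(\delta_\nu|z_\nu|)$. It therefore lies in the kernel of
an operator which converges in norm to \eqref{eq:D}. Hence $z_\nu=0$ for
large $\nu$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{The long exact sequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:dense}.

For (ii), only $\p^2=0$ remains to be shown after
Section~\ref{sec:contact}. Take $R=\Z$. By Proposition~\ref{prop:diag},
$\Phi$ is triangular with respect to the period, and its diagonal entries
are not zero divisors. So $\Phi$ is injective.
Proposition~\ref{prop:chain} gives $\Phi\,\p^2=d^2\Phi=0$, and hence
$\p^2=0$.

For (iii), filter $C^{\le\ell}$ and $\cK=\cK^{\le\ell}$ by the period. The
subquotient of $C^{\le\ell}$ at $\gamma$ is $\Lambda\gamma$ if $\gamma$ is
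good, and $0$ if it is bad. By Propositions~\ref{prop:gr}
and~\ref{prop:diag}, $\Phi$ is a quasi-isomorphism on each subquotient.
The filtrations are finite, so $\Phi$ induces isomorphisms
\[
HC^{\le\ell}_k\stackrel\sim\longrightarrow H_{k+4-n}(\cK),
\]
compatible with the inclusions for varying $\ell$. Define
$D=\Phi_*^{-1}U\Phi_*$. The short exact sequence
\[
0\to\cK\stackrel U\longrightarrow\cK\to\cK/U\cK\to0
\]
gives
\[
\cdots\to SH^{+,\le\ell}_q\to H_{q+1}(\cK)\stackrel U\longrightarrow
H_{q-1}(\cK)\to SH^{+,\le\ell}_{q-1}\to\cdots
\]
For $q=k-(n-3)$ this is the sequence of the theorem.

Let $p$ be the number of orbits of period $\le L$. By
Proposition~\ref{prop:gr}, $U$ acts by zero on the homology of each
subquotient. So $U^p=0$ on $H_*(\cK)$, and $\cK[U^{-1}]$ is acyclic. The
connecting homomorphism of
\[
0\to U\cK\to\cK[U^{-1}]\to\cK[U^{-1}]/U\cK\to0
\]
is therefore an isomorphism $SH_q^{+,S^1,\le\ell}\simeq H_{q+1}(\cK)$. It
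commutes with $U$. By naturality of connecting homomorphisms, it
identifies our sequence, up to signs, with the Gysin sequence. The latter
is the one associated with the subcomplex
$\cK/U\cK\subset\cK[U^{-1}]/U\cK$.

Part (iv) is Proposition~\ref{prop:D} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The forms $\lambda_i$ correspond to hypersurfaces in $\hW$ that converge in
$C^0$. After discarding finitely many of them, the Hamiltonians of slope
$L_i$ associated with these hypersurfaces form a cofinal sequence. By
Remark~\ref{rmk:usual}, the usual continuation maps \cite{BO4,MR} make the
Gysin sequences into a directed system. Its limit is the Gysin sequence of
$SH^+_*(W)$ and $SH_*^{+,S^1}(W)$. Now apply Theorem~\ref{thm:main}(iii)
for each $i$, and use that direct limits are exact.
\end{proof}

\subsection{The map $D$}

\begin{proposition}\label{prop:D}
The map $D$ is determined by $\p$ and by the maps $\delta_j$, $\Phi_j$ with
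$j<p$. If $\om$ vanishes on tori, the Hamiltonians can be chosen so that
these $\delta_j$ and $\Phi_j$ count the following objects: rigid solutions
of \eqref{eq:Floer} and \eqref{eq:mixed} in $\R\times M$ with additional
negative punctures, together with a rigid plane in $\hW$ and a matching at
each of these punctures.
\end{proposition}

\begin{proof}
Since $U^p=0$ on $H_*(\cK)$, the map $H_*(\cK)\to H_*(\cK/U^p\cK)$ is
injective. So $D$ is characterized by the identity $\Phi D=U\Phi$ in
$H_*(\cK/U^p\cK)$, which involves only $j<p$.

Now translate the Hamiltonian vector fields by $r_\nu\to\infty$ in the
$a$-direction, keeping $J$ fixed. This stretches the neck along
$\{a=-3\}$ and does not change $\p$. The estimates of
Section~\ref{sec:filt} are unchanged if we translate $\varphi$ as well.
Choose the perturbations generic for every $\nu$, and also for the
punctured problems in $\R\times M$.

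As $\om$ vanishes on tori, the energy of the solutions with $j<p$ is
bounded independently of their class. So a sequence of rigid solutions has
a subsequence converging to a building. By Lemma~\ref{lem:filt}(a), no loop
$u(s,\cdot)$ sinks entirely into the neck. The cylinder therefore only
acquires negative punctures there, and Floer breaking occurs only at
generators.

The punctured solutions are regular, so we can count dimensions as in
Lemma~\ref{lem:limits}. The total is $0$. This excludes Floer breaking and
nontrivial curves in $\R\times M$, and it forces all the planes to be
rigid. The limit is thus an object of the kind described in the statement.
All its components are regular. For large $\nu$, gluing gives a
sign-preserving bijection between these objects and the rigid solutions,
as in \cite[\S5.2]{BO1}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Fillings covered by the theorem}

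Theorem~\ref{thm:main} applies to every Liouville domain of dimension
$\ge4$, in all free homotopy classes, with no condition on the indices of
the Reeb orbits. It also applies to every strong filling of a contact
manifold of dimension $3$ or $5$, minimal or not. In higher dimensions it
covers, for instance, the disc bundles in $\mathcal O(-k)\to\C P^{n-1}$ for
$1\le k\le n$, and crepant resolutions of isolated singularities $\C^n/G$.
These last fillings contain holomorphic spheres, so they violate the
hypothesis on tori in \cite{BO1}.

\subsection{Why the contact form is changed}

Let $n=2$, and suppose that a regular plane $v$ of index $0$ in $\hW$ is
asymptotic to a simple elliptic orbit $\gamma$. In the trivialization given
by $v$ we have $\mu(\gamma)=1$, so the rotation number of $\gamma$ lies in
$(0,1)$. Suppose that it is less than $\frac12$. Then $\mu(\gamma^2)=1$,
and the double covers of $v$ have index $0$. They nevertheless move in a
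two-dimensional family, parametrized by the branch point, so they are not
regular. This situation is stable under $C^\infty$-small changes of
$\lambda$ and $J$, and it violates condition (A) of \cite{BO1}. For an
adapted form, the double covers of a rigid plane have index $1$ in every
dimension, and they never appear in Lemma~\ref{lem:limits}.

\end{document}
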